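# Optimal calming of the two-dimensional Kuramoto–Sivashinsky equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enlow, Larios and Wu proved that the 2D Kuramoto–Sivashinsky equation becomes globally well-posed when the advecting velocity $u$ is replaced by a bounded Lipschitz function $\eta(u)$. We determine exactly how far boundedness can be relaxed. A growth bound $|\eta(z)|\le m(|z|)$ guarantees global well-posedness if and only if $\int^\infty dr/(r\,m(r)^{4/3})=\infty$. Thus growth like $\log^{3/4}|z|$ is allowed, while for every $\delta>0$ some smooth $1$-Lipschitz $\eta=O(\log^{3/4+\delta}|z|)$ produces finite-time blow-up from smooth periodic data. We also find the optimal orders of convergence to the uncalmed equation.

## 1. Introduction

Fix $L>0$ and let $\mathbb T^2=(\mathbb R/L\mathbb Z)^2$. For a Lipschitz map $\eta:\mathbb R^2\to\mathbb R^2$, the calmed equations in vector and scalar form are
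$$u_t+\Delta^2u+\Delta u+(\eta(u)\cdot\nabla)u=0,\tag{V}$$
$$\phi_t+\Delta^2\phi+\Delta\phi+\tfrac12\,\eta(\nabla\phi)\cdot\nabla\phi=0.\tag{S}$$
The choice $\eta=\mathrm{id}$ gives the Kuramoto–Sivashinsky equation (KSE). We write both equations as
$$f_t+Af+N_\eta(f)=0,\qquad A=\Delta^2+\Delta,\qquad N_\eta(f)=2^{-j}\big(\eta(\nabla^jf)\cdot\nabla\big)f,$$
with $j=0$ for (V) and $j=1$ for (S). Put
$$E^s_T=C([0,T];H^s)\cap L^2(0,T;H^{s+2}),\qquad E_T=E_T^0 .$$
A *solution* is a distributional solution in $E_T$. It satisfies $N_\eta(f)\in L^2_tL^1_x$, hence $f_t\in L^2_tH^{-2}_x$. So these are the weak solutions of [1], and the energy identity holds for them.

### Previously known results

The best results I know for (V) and (S) are those of Enlow, Larios and Wu [1].

* If $\eta$ is $1$-Lipschitz and **bounded**, both equations are globally well-posed in $L^2$.
* Suppose that a family $\eta^\epsilon$ of such maps satisfies
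$$|\eta^\epsilon(z)-z|\le C\epsilon^\alpha|z|^\beta.\tag{1.1}$$
For $L^2$ data, the calmed solutions then converge in $E_T$ at rate $\epsilon^\alpha$ to the KSE solution, as long as the latter exists. This is proved for $\beta\le3$ in the vector case. In the scalar case it is stated for $\beta\le3$, but the proof requires $\beta\le3/2$.
* Sharpness of the vector rates is supported by simulations.

Other globally regular modifications of the 2D KSE are studied in [2, 3, 4]. Global regularity for the KSE itself is open; see [4] for a recent account. Blow-up is known for the KSE with certain non-periodic boundary conditions [5, 6], and for hyperviscous Hamilton–Jacobi equations with superquadratic nonlinearity [7].

### New results

**Theorem 1 (sharp growth condition).** *Let $m:[0,\infty)\to[1,\infty)$ be nondecreasing, and put*
$$I(m)=\int_1^\infty\frac{dr}{r\,m(r)^{4/3}} .$$

*(a) Suppose $I(m)=\infty$. If $\eta$ is Lipschitz and $|\eta(z)|\le m(|z|)$ for all large $|z|$, then (V) and (S) have unique global solutions for all $L^2$ data. The solution map $L^2\to E_T$ is continuous for every $T$.*

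*(b) Suppose $I(m)<\infty$. For every $L>0$ and $\epsilon>0$ there is a $C^\infty$, $1$-Lipschitz map $\eta$ with*
$$\eta(z)=z\quad(|z|\le1/\epsilon),\qquad|\eta(z)|\le m(|z|)\quad(|z|\ge3/\epsilon),$$
*for which (V) has a solution $u\in C^\infty([0,T)\times\mathbb T^2)$ with $T<\infty$ and*
$$\min_{x\in\mathbb T^2}|u(t,x)|\to\infty\qquad(t\uparrow T).$$

The maps in (b) satisfy (1.1) for every $\alpha>0$, with $\beta=\alpha+1$ and $C=2$. So they meet every requirement on a calming function in [1] except boundedness.

In the next two theorems, $f$ is the KSE solution with datum $f_0$ and maximal time $T^*(f_0)$. The function $f^\epsilon$ is the solution for $\eta^\epsilon$ with the same datum, and $0<T<T^*(f_0)$.

**Theorem 2 (convergence for every $\beta$).** *Let $\eta^\epsilon$ be $1$-Lipschitz, not necessarily bounded, and satisfy (1.1) with $\alpha>0$, $\beta\ge1$. Let $f_0\in H^s$, where*
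$$0\le s\le2,\qquad s\ge1+j-\frac{4+j}{\beta+1}.$$
*Then $f^\epsilon$ exists on $[0,T]$ for small $\epsilon$, and $\|f^\epsilon-f\|_{E_T}=O(\epsilon^\alpha)$. If $s=2$, the same rate holds in $E^2_T$, and hence uniformly on $[0,T]\times\mathbb T^2$.*

**Theorem 3 (optimal rates).** *Let $\eta$ be $1$-Lipschitz, satisfy the hypothesis of Theorem 1(a), and obey $|\eta(z)-z|\le C|z|^{1+\alpha}$ with $\alpha>0$. Put $\eta^\epsilon(z)=\epsilon^{-1}\eta(\epsilon z)$. For $0\le s<1+j$ define*
$$\sigma=\frac{4+j}{1+j-s}-2 .$$

*(a) If $f_0\in H^s$, then $\|f^\epsilon-f\|_{E_T}=O(\epsilon^{\min(\alpha,\sigma)})$.*

*(b) For a residual set of $f_0$ in the nonempty open set $U_T=\{f_0\in H^s:T^*(f_0)>T\}$,*
$$\limsup_{\epsilon\to0}\epsilon^{-p}\|f^\epsilon-f\|_{L^\infty(0,T;L^2)}=\infty\qquad\text{for every }p>\sigma .$$

*(c) Suppose that $\epsilon^{-\alpha}(\eta^\epsilon(z)-z)\to Q(z)$ locally uniformly. If $f_0\in H^2$ and $N_Q(f_0)\ne0$, then*
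$$\liminf_{\epsilon\to0}\epsilon^{-\alpha}\|f^\epsilon-f\|_{L^2(0,T;L^2)}>0 .$$

The three calming functions of [1] are of this form:

| $\eta(z)$ | $\alpha$ | $Q(z)$ |
|---|---|---|
| $z/(1+\lvert z\rvert)$ | $1$ | $-\lvert z\rvert z$ |
| $z/(1+\lvert z\rvert^2)$ | $2$ | $-\lvert z\rvert^2z$ |
| $(\arctan z_1,\arctan z_2)$ | $2$ | $-\frac13(z_1^3,z_2^3)$ |

The datum $u_0=\nabla(\sin(x_1+x_2)+\sin x_1+\sin x_2)$ simulated in [1] has $N_Q(u_0)\neq0$ at $(\pi/2,\pi/2)$ in all three cases. So (c) proves the sharpness observed there.

For (S) with $L^2$ data, the optimal exponent is $1/2$ for all three functions. Thus the scalar convergence theorem of [1] does not hold in its full stated range. The scalar rate $\epsilon^\alpha$ holds for all $H^s$ data exactly when $s\ge1/3$ for the first function, and exactly when $s\ge3/4$ for the other two.

Theorem 1(b) concerns the vector equation with a specially constructed $\eta$. It does not decide global regularity for the KSE, and I do not claim that the integral condition is necessary for (S).

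## 2. Local theory and proof of Theorem 1(a)

Let $\mathcal DF(t)=\int_0^te^{-(t-t')A}F(t')\,dt'$. Interpolation gives
$$E^s_T\subset L^q(0,T;H^{s+4/q}),\qquad2\le q\le\infty .\tag{2.1}$$
The $H^s$ energy estimate, the bound $|\langle F,g\rangle_{H^s}|\le\|F\|_2\|g\|_{H^{2s}}$, and (2.1) with $q=4/s$ give
$$\|e^{-tA}f_0\|_{E^s_T}\le C\|f_0\|_{H^s},\qquad\|\mathcal DF\|_{E_T^s}\le C\|F\|_{L^{4/(4-s)}_tL^2_x}\qquad(0\le s\le2).\tag{2.2}$$
The constants are uniform for bounded $T$. Since $H^{3/2}\subset W^{1,4}$,
$$\|N_\eta(f)-N_\eta(g)\|_2\le C\big(1+\|f\|_{H^{3/2}}+\|g\|_{H^{3/2}}\big)\|f-g\|_{H^{3/2}} .\tag{2.3}$$
Here and in the next lemma, constants depend on $\eta$ only through $|\eta(0)|$ and its Lipschitz constant.

**Lemma 4.** *Let $\eta$ be Lipschitz.*

*(i) Each $f_0\in L^2$ has a unique maximal solution $f$. If its lifespan is finite, then $\|f(t)\|_2$ is unbounded.*

*(ii) If $f_0\in H^s$ with $0\le s\le2$, and $f\in E_T$, then $f\in E^s_T$. Its norm is bounded in terms of $T$, $\|f_0\|_{H^s}$ and $\|f\|_{E_T}$.*

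*(iii) Suppose $g\in E_T$ solves $g_t+Ag+N_\eta(g)=R$, and put $d=\|f_0-g(0)\|_2+\|R\|_{L^1_tL^2_x}$. There are $d_0,K>0$, depending on $T$ and $\|g\|_{E_T}$, such that if $d\le d_0$, then $f$ exists on $[0,T]$ and $\|f-g\|_{E_T}\le Kd$.*

*Proof.* By (2.1), $E_T\subset L^{8/3}_tH^{3/2}_x$. Hence, for $T\le1$,
$$\|\mathcal D(N_\eta(f)-N_\eta(g))\|_{E_T}\le CT^{1/4}\big(1+\|f\|_{E_T}+\|g\|_{E_T}\big)\|f-g\|_{E_T}.$$
The contraction principle gives (i), with a local existence time depending only on $\|f_0\|_2$.

For (iii), consider the map $v\mapsto e^{-tA}(f_0-g(0))-\mathcal D(N_\eta(g+v)-N_\eta(g)+R)$. It has Lipschitz constant at most $1/2$ on the unit ball of $E_{t_0}$, where $t_0$ depends only on $\|g\|_{E_T}$. For small $d$ it has a fixed point of norm at most $Cd$. Finitely many such steps cover $[0,T]$.

For (ii), (2.3) gives $N_\eta(f)\in L^{4/3}_tL^2_x$, so $\mathcal DN_\eta(f)\in E^1_T$. This settles $s\le1$. If $s>1$, then $f\in E^1_T\subset L^8_tH^{3/2}_x$. Hence $N_\eta(f)\in L^2_tL^2_x$ and $\mathcal DN_\eta(f)\in E^2_T$. ∎

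**Proof of Theorem 1(a).** Considering $|z|\le r$ and $|z|>r$ separately, we have for every $r\ge1$
$$|\eta(z)|\le Cm(r)+Cr^{-1/2}|z|^{3/2}.$$
Put $y=\|f\|_2$ and $Y=\|f\|_{H^2}$. Since $H^{8/5}\subset W^{1,5}$, we have $\|f\|_{W^{1,5}}^{5/2}\le Cy^{1/2}Y^2$. The energy identity therefore gives, for almost every $t$ and all $r\ge1$,
$$(y^2)'+cY^2\le Cy^2+Cm(r)\,y^{3/2}Y^{1/2}+Cr^{-1/2}y^{3/2}Y^2 .$$
Let $Z=1+y^2$. Choose $r=KZ^{3/2}$, with $K$ so large that the last term is at most $cY^2/2$. Young's inequality yields
$$Z'\le C\,m(KZ^{3/2})^{4/3}Z .$$
So $Z$ needs time at least $c\,m(K2^{3(n+1)/2})^{-4/3}$ to pass from $2^n$ to $2^{n+1}$. These times have infinite sum because $I(m)=\infty$. Thus $Z$ is bounded on bounded time intervals. Lemma 4(i) and (iii) finish the proof. ∎

## 3. Blow-up: proof of Theorem 1(b)

We seek a solution that depends only on $t$ and $x=x_1$. We construct a smooth embedding $(t,x)\mapsto u(t,x)\in\mathbb R^2$ such that
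$$u_t+u_{xxxx}+u_{xx}+b(t,x)\,u_x=0\tag{3.1}$$
for some scalar function $b$. Because $u$ is an embedding, $b$ is a function of $u$, and this function will be the first component of $\eta$. Reading a nonlinearity off an embedded solution is a known device; Tao [8] uses it for wave systems.

The curves $x\mapsto u(t,x)$ will be expanding affine images of one convex curve. They will have a frequency $k$, expand at rate of order $k^4$, and need a drift $b=O(k^3)$. This is the origin of the exponent $4/3$.

Notation in this section is independent of the other sections. We write $a\wedge a'=a_1a_2'-a_2a_1'$ for vectors $a,a'\in\mathbb R^2$, and $e_1,e_2$ for the standard basis.

### 3.1. The profile equation

An *oval* is a smooth simple closed curve of positive curvature that is symmetric about the $z_2$-axis and coincides with the parabola $z_2=z_1^2/2$ near the origin. Parametrize it counterclockwise by affine arclength:
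$$\gamma(0)=0,\qquad\gamma'\wedge\gamma''=1 .$$
Let $2P$ be the period. Then $\gamma_1$ is odd, $\gamma_2$ is even, and $\gamma(P)$ is the top point. Fix $\theta_0>0$ such that $\gamma(\theta)=(\theta,\theta^2/2)$ on a neighbourhood of $[-\theta_0,\theta_0]$.

Since $\gamma'\wedge\gamma'''=0$, we have $\gamma'''=-\mu\gamma'$ for an even function $\mu$, the affine curvature. On a graph $(y,F(y))$ with $F''>0$, or on a rotated and translated copy of it,
$$\partial_\theta=g\,\partial_y,\qquad\mu=-(gg_y)_y,\qquad\text{where }g=(F'')^{-1/3}.\tag{3.2}$$
The formula for $\mu$ follows by applying $\partial_\theta^3$ to $y$.

For a positive function $w(\theta)$, put $D=w\,\partial_\theta$. The chain rule and $\gamma'\wedge\gamma''''=-\mu$ give
$$\gamma'\wedge D^2\gamma=w^2,\qquad\gamma'\wedge D^4\gamma=4w^3w''+7w^2w'^2-\mu w^4 .$$
For real parameters $B,h,\rho$ define
$$\Lambda=\operatorname{diag}(7+h+B,\;2B),\qquad\xi=\Lambda\gamma-(4+h)\rho\,e_2,\qquad V=\xi\wedge\gamma' .$$
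Then
$$\xi+hD^2\gamma+D^4\gamma=-b_0\,D\gamma\tag{3.3}$$
holds for some scalar function $b_0(\theta)$ if and only if
$$4w^3w''+7w^2w'^2-\mu w^4+hw^2=V .\tag{3.4}$$

On $[-\theta_0,\theta_0]$ we have $\mu=0$ and $V=(7+h)\theta^2+(4+h)\rho$. For $\rho>0$ and every $B$, there is an explicit solution on this interval:
$$w=\sqrt{\theta^2+\rho},\qquad b_0=-(8+2h+B)\,\theta/w .\tag{3.5}$$
Indeed, $ww'=\theta$ and $w^3w''=\rho$, which gives (3.4). Also $D\theta=w$ and $D^2\theta=\theta$, so the first component of (3.3) gives $b_0$.

We want to continue this solution so that $w'(P)=0$. First consider the limiting case $h=\rho=0$. With $\omega=w'/w$, the problem on $[\theta_0,P]$ is
$$w'=\omega w,\qquad4\omega'=-11\omega^2+\mu+Vw^{-4},\qquad w(\theta_0)=\theta_0,\quad\omega(\theta_0)=\theta_0^{-1},\tag{3.6}$$
where
$$V=7\gamma_1\gamma_2'+B(\gamma_1\gamma_2'-2\gamma_2\gamma_1').$$
Define $\Omega(B)=\omega(P)$ on the open set of $B$ for which the solution reaches $P$ with $w>0$. The system is analytic in $(w,\omega,B)$, so $\Omega$ is real-analytic.

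### 3.2. Choosing the oval

**Lemma 5.** *There are an oval and $B_0>0$ such that $\Omega(B_0)>0$, $\Omega'(B_0)\ne0$, and $V>0$ on $[\theta_0,P]$ for $B=B_0$.*

*Proof.* **The curve.** Consider smooth, even, concave functions $G$ on $[-1,1]$ that are constant near $0$ and equal $1-y^2$ for $|y|\ge1/2$. They form a convex set.

By concentrating $-G''$ near $1/2$ or near $0$, we can make $G$ uniformly close on $[0,1/2]$ to $3/4$ or to $5/4-y$. These two functions lie respectively below and above $1-y^2$. So some $G$ in the set satisfies
$$\int_0^{1/2}G^{-3/2}dy=\int_0^{1/2}(1-y^2)^{-3/2}dy .$$
Let $F''=G^{-3/2}$ with $F(0)=F'(0)=0$. Then $F(y)=c-\sqrt{1-y^2}$ for $1/2\le|y|\le1$, with $c>0$.

Close the graph of $F$ with the upper half of the unit circle centred at $(0,c)$. The resulting curve is smooth. It has $\mu=-G''/2\ge0$ on the graph, by (3.2), and $\mu=1$ on the circle.

On $0<\theta<P$ we have $\gamma_1\gamma_2'>0$. We claim that
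$$r=1-\frac{2\gamma_2\gamma_1'}{\gamma_1\gamma_2'}$$
is nondecreasing there. It vanishes near $\theta=0$.

On the graph, $r=1-2F/(yF')$. Since $G$ is concave and nonincreasing on $[0,1)$, the function $v\mapsto G(e^v)$ is concave. So $F''(e^v)$ is log-convex in $v$. By Hölder's inequality, so is
$$F(e^v)=e^{2v}\int_0^1(1-\vartheta)F''(\vartheta e^v)\,d\vartheta .$$
Hence $yF'/F$ is nondecreasing, and so is $r$. On the arc $(\cos v,\,c+\sin v)$, $0\le v<\pi/2$, we have $r=1+2(c+\sin v)\sin v/\cos^2v$, which increases. This proves the claim.

Multiplying the second coordinate by $G(0)^{3/2}$ turns the curve into an oval. This preserves $r$ and the sign of $\mu$.

**The shooting function.** We have $V=\gamma_1\gamma_2'(7+Br)$ on $(0,P)$. So for every real $B$, the function $V$ is nonnegative on an initial subinterval of $[\theta_0,P]$ and nonpositive on the rest.

On the initial subinterval, $4\omega'\ge-11\omega^2$. Hence $\omega>0$ and $w\ge\theta_0$ there. It follows that, wherever the solution exists,
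$$4\omega'\le\mu+\theta_0^{-4}\max(V,0).\tag{3.7}$$

For $B\ge0$, the initial subinterval is all of $[\theta_0,P]$. So the solution reaches $P$ and $\Omega(B)>0$. For $B>0$ we also have $V>0$ on $[\theta_0,P]$, since $V(P)=-2B\gamma_2(P)\gamma_1'(P)>0$.

It remains to show that $\Omega$ is not constant on $(0,\infty)$. Suppose it is. By analyticity, it is constant on the component $J$ of its domain that contains $[0,\infty)$.

For $B\in J$ with $B\le0$, (3.7) bounds $\omega'$ from above independently of $B$. Both endpoint values of $\omega$ are also independent of $B$. Hence $\omega$ and $\log w$ are uniformly bounded on $[\theta_0,P]$. By continuous dependence, $J$ has no finite left endpoint.

Integrating (3.6) now shows that $\int_{\theta_0}^PVw^{-4}d\theta$ stays bounded as $B\to-\infty$. This is impossible: $w$ is bounded above and away from zero, and the coefficient of $B$ in $V$ is nonnegative and not identically zero. ∎

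We next lower $\Omega$ by placing a small, sharp bump at the top of the oval.

**Lemma 6.** *There are an oval and $B_*>0$ such that $\Omega(B_*)=0$, $\Omega'(B_*)\ne0$, and $V>0$ on $[\theta_0,P]$ for $B=B_*$.*

*Proof.* Near its top, write the oval of Lemma 5 as $(-y,\ \gamma_2(P)-\Psi(y))$, with $\Psi$ even and $\Psi''>0$. Fix a nonzero even $\varphi\in C_c^\infty(-1,1)$ and a number $a>0$. Replace $\Psi$ by
$$\Psi_\tau(y)=\Psi(y)+a\tau^{5/2}\varphi(y/\tau).$$
As $\tau\to0$, $\Psi_\tau\to\Psi$ in $C^2$. So for small $\tau$ the new curve is an oval, and $V>0$ persists for $B$ in a fixed neighbourhood of $B_0$. Let $\Omega_\tau$ be its shooting function.

Problem (3.6) changes only on $-\tau\le y\le0$. There put $g=(\Psi_\tau'')^{-1/3}$ and $p=4\omega+g_y$. By (3.2), the system becomes
$$g\,(\log w)_y=\tfrac14(p-g_y),\qquad g\,p_y=-\tfrac{27}{16}g_y^2-\tfrac{11}{16}p^2+\tfrac{11}{8}p\,g_y+Vw^{-4}.$$
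Define $H(y)=\frac{27}{16}\int_{-\tau}^yg_y^2/g$, which does not depend on $B$. From
$$g_y=-\tfrac13g^4\big(\Psi'''(y)+a\tau^{-1/2}\varphi'''(y/\tau)\big)$$
we obtain
$$\int_{-\tau}^0|g_y|\,dy=O(\tau^{1/2}),\qquad H(0)\to c_1a^2,\qquad c_1=\tfrac3{16}\Psi''(0)^{-7/3}\int_{-1}^0(\varphi''')^2>0 .$$

The pair $(\log w,\ p+H)$ solves a system in which the term $g_y^2$ has cancelled. On bounded sets, its right side is $O(1+|g_y|)$, and so are the first derivatives of the right side in the unknowns and in $B$. By Gronwall's inequality, the solution exists across $[-\tau,0]$, and both the pair and its $B$-derivative change by $O(\tau^{1/2})$.

At $y=-\tau$, the pair tends to $(\log w(P),4\Omega(B))$ for the original oval, in $C^1$ with respect to $B$. At $y=0$ we have $g_y=0$, so $p=4\Omega_\tau(B)$. Therefore
$$\Omega_\tau\to\Omega-c_1a^2/4\qquad\text{in }C^1\text{ near }B_0 .$$
Choose $a$ so that $c_1a^2=4\Omega(B_0)$. The limit then has a simple zero at $B_0$. So for small $\tau$, $\Omega_\tau$ has a simple zero $B_*$ near $B_0$. ∎

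From now on, the oval and $B_*$ are those of Lemma 6.

### 3.3. Profiles of period $L$ and arbitrarily high frequency

For $(B,h,\rho)$ near $(B_*,0,0)$, solve (3.4) on $[\theta_0,P]$ with the Cauchy data of $\sqrt{\theta^2+\rho}$ at $\theta_0$. By Lemma 6 and the implicit function theorem, there is a smooth function $B(h,\rho)$ with $B(0,0)=B_*$ for which $w'(P)=0$. On $[\theta_0,P]$, the functions $w,V,b_0$ are smooth in $(\theta,h,\rho)$ for $(h,\rho)$ near $(0,0)$. There $w$ and $V$ are bounded below by a positive constant.

Now let $\rho>0$ and use (3.5) on $[-\theta_0,\theta_0]$. The functions $\mu$ and $V$ are even about both $0$ and $P$, and $w'(0)=w'(P)=0$. Reflection therefore gives a smooth, positive, $2P$-periodic solution of (3.4). By (3.5),
$$\int_{-P}^P\frac{d\theta}w=-\log\rho+S(h,\rho),$$
with $S$ smooth near $(0,0)$.

For large $k$, set $h=k^{-2}$ and choose $\rho$ so that this integral equals $kL$. The condition reads
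$$\rho\,e^{-S(h,\rho)}=e^{-kL}.$$
The implicit function theorem solves it for $\rho>0$ as a smooth function of $(k^{-2},e^{-kL})$. In particular, $\log\rho+kL=S(h,\rho)$ is bounded together with its first two $k$-derivatives.

All profile quantities are now functions of $(k,\theta)$. Define
$$X(k,\theta)=\frac1k\int_0^\theta\frac{d\vartheta}{w(k,\vartheta)} .$$
For each $k$ this is a diffeomorphism $\mathbb R/2P\mathbb Z\to\mathbb R/L\mathbb Z$, and $X_k=\partial_kX$ is $2P$-periodic in $\theta$.

There are positive constants $k_0,c,C,C_1$ such that, for $k\ge k_0$,
$$\Lambda\ge B_*\mathrm{Id},\qquad|\xi|\le C,\qquad V\ge ce^{-kL},\tag{3.8}$$
$$|b_0|+k|X_k|\le C_1,\qquad|\nabla_{k,\theta}\,b_0|+|\nabla_{k,\theta}X_k|\le e^{Ck}.\tag{3.9}$$
For $|\theta|\le\theta_0$, these follow from (3.5) and the relations
$$w\ge\max(|\theta|,\sqrt\rho),\qquad V\ge4\rho,\qquad kX=\operatorname{arsinh}\frac{\theta}{\sqrt\rho},\qquad\partial_k(kX)=-\frac{\theta}{2w}\,\partial_k\log\rho .$$
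For $\theta_0\le|\theta|\le P$, they follow from the bounds at $\pm\theta_0$ and the smooth dependence on $(h,\rho)$. In both ranges we use $kX_k=\partial_k(kX)-X$ and $|X|\le L/2$.

### 3.4. The solution and the calming function

**The frequency.** Put $c_0=B_*/3$ and
$$\kappa(s)=\min\{s,\ m(e^{c_0s})/C_1\}^{1/3}.$$
This function is nondecreasing. Since $I(m)<\infty$, we have $\int^\infty\kappa^{-4}ds<\infty$, and so $\kappa\to\infty$.

Take $0\le\psi\in C_c^\infty(1/2,1)$ with integral $1$, and set $k(s)=\int\kappa(\vartheta s)\psi(\vartheta)\,d\vartheta$. Then $k$ is smooth and
$$\kappa(s/2)\le k(s)\le\kappa(s)\le s^{1/3},\qquad|k'|+|k''|=O(s^{-2/3}),\qquad\int^\infty k^{-4}ds<\infty .$$
Fix $s_0$ such that $k\ge k_0$ and $|k'|+|k''|\le1$ on $[s_0,\infty)$. From now on, all profile quantities are evaluated at $k=k(s)$.

**The expanding curves.** Define
$$M(s)=\exp\int_{s_0}^s\Lambda\,ds',\qquad\Phi(s,\theta)=M(s)\gamma(\theta)-\int_{s_0}^s(4+h)\rho\,Me_2\,ds' .$$
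The matrices are diagonal, so
$$\Phi_s=M\xi,\qquad\Phi_\theta=M\gamma',\qquad\Phi_s\wedge\Phi_\theta=V\det M>0 .$$
By (3.8) and $k\le s^{1/3}$,
$$\|(d\Phi)^{-1}\|\le Ce^{kL-B_*s}\le e^{-B_*s/2}\qquad\text{for large }s.\tag{3.10}$$

Thus the convex curves $\Phi(s,\cdot)$ move with positive outward normal speed. For large $s$, this speed is at least $e^{B_*s/2}$. The normal speed is the $s$-derivative of the support function. So the enclosed regions are strictly nested, and for large $s$ they contain the disc $\{|z|\le e^{c_0s}\}$.

Consequently, $\Phi$ is a diffeomorphism from $(s_0,\infty)\times\mathbb R/2P\mathbb Z$ onto the exterior of the oval, and
$$|\Phi(s,\theta)|\ge e^{c_0s}\qquad\text{for large }s.\tag{3.11}$$

**The calming function.** Put
$$b(s,\theta)=k^3b_0+k^4k'X_k .$$
By (3.9) and (3.11), for large $s$,
$$|b|\le C_1k^3\le m(e^{c_0s})\le m(|\Phi|),\qquad|b|+|\nabla_{s,\theta}\,b|\le e^{Cs^{1/3}} .\tag{3.12}$$

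Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $s_1>s_0$, define $\zeta\in C^\infty(\mathbb R^2)$ by
$$\zeta(\Phi(s,\theta))=\chi(s-s_1)\,b(s,\theta),$$
with $\zeta=0$ on and inside the oval. By (3.10)–(3.12), we can take $s_1$ so large that
$$|\nabla\zeta|\le1,\qquad|\zeta(z)|\le m(|z|),\qquad\zeta(z)=0\ \text{ for }|z|\le4/\epsilon .$$

Choose a smooth function $q$ with $|q'|\le1$, $q(r)=r$ for $r\le1/\epsilon$, and $q(r)=0$ for $r\ge3/\epsilon$. Set
$$\eta(z)=q(|z|)\frac z{|z|}+\zeta(z)\,e_1 .$$
The two terms are smooth, have disjoint supports, and have derivatives of operator norm at most $1$. So $\eta$ is $1$-Lipschitz and satisfies both displayed conditions of Theorem 1(b).

**The solution.** For $s\ge s_1+1$, put
$$t=\int_{s_1+1}^sk^{-4}ds',\qquad T=\int_{s_1+1}^\infty k^{-4}ds'<\infty .$$
Define a smooth function $u$ on $[0,T)\times\mathbb R/L\mathbb Z$ by
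$$u\big(t,X(k(s),\theta)\big)=\Phi(s,\theta).$$
Since $\partial_x=kD$, we have $\partial_x^nu=k^nMD^n\gamma$ for $n\ge1$. Differentiating the definition in $t$ gives
$$u_t+k^4k'X_k\,u_x=k^4M\xi .$$
Using $h=k^{-2}$ and (3.3), we obtain
$$u_t+u_{xx}+u_{xxxx}=k^4M\big(\xi+hD^2\gamma+D^4\gamma\big)-k^4k'X_k\,u_x=-b\,u_x .$$
This is (3.1). Along this solution $\eta(u)=b\,e_1$, so $u(t,x_1)$ solves (V) on $\mathbb T^2$. By (3.11), $\min_x|u(t,x)|\to\infty$ as $t\uparrow T$. ∎

## 4. Convergence rates

### Proof of Theorem 2

The KSE solution $f$ solves the calmed equation with right side
$$R^\epsilon=N_{\eta^\epsilon}(f)-N_{\rm id}(f),\qquad|R^\epsilon|\le C\epsilon^\alpha|\nabla^jf|^\beta|\nabla f| .$$
By Lemma 4(ii), $f\in E^s_T$. Since $\eta^\epsilon(0)=0$, the constants in Lemma 4 do not depend on $\epsilon$. By Lemma 4(iii), it suffices to show that $|\nabla^jf|^\beta|\nabla f|\in L^1_tL^2_x$.

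If $j=1$, put $q=\beta+1\ge2$. Sobolev embedding gives
$$\big\||\nabla f|^q\big\|_2\le C\|f\|^q_{H^{2-1/q}} .$$
The hypothesis on $s$ says that $2-1/q\le s+4/q$. So the right side is integrable in time by (2.1).

If $j=0$, put $q=\max(\beta+1,4)$ and $r=1-4/q$. Then $0\le r<1$ and $r\le s$. Agmon's inequality and interpolation give
$$\|f\|_\infty+\|\nabla f\|_2\le C\|f\|_{H^r}^{1-2/q}\|f\|_{H^{r+2}}^{2/q}\in L^q(0,T).$$
Hence $\|f\|_\infty^\beta\|\nabla f\|_2$ is integrable. This proves the rate in $E_T$.

Now let $s=2$. Then $R^\epsilon=O(\epsilon^\alpha)$ in $L^2_tL^2_x$, because $H^2\subset W^{1,p}$ for all finite $p$. By Lemma 4(ii), $f^\epsilon$ is bounded in $E^2_T$. So (2.3) gives
$$\|N_{\eta^\epsilon}(f^\epsilon)-N_{\eta^\epsilon}(f)\|_{L^2_tL^2_x}\le C\|f^\epsilon-f\|_{L^2_tH^2_x},\tag{4.1}$$
which is $O(\epsilon^\alpha)$. Finally, apply (2.2) with $s=2$ to
$$(\partial_t+A)(f^\epsilon-f)=-\big(N_{\eta^\epsilon}(f^\epsilon)-N_{\eta^\epsilon}(f)\big)-R^\epsilon .\tag{4.2}$$
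This gives the rate in $E^2_T$. ∎

### Proof of Theorem 3

Each $\eta^\epsilon$ satisfies the hypothesis of Theorem 1(a), so $f^\epsilon$ is global.

**(a)** Put $a=\min(\alpha,\sigma)$. We have $|\eta(z)-z|\le C\min(|z|,|z|^{1+\alpha})\le C|z|^{1+a}$. So (1.1) holds with exponents $(a,1+a)$. The inequality $a\le\sigma$ is exactly the condition on $s$ in Theorem 2.

**(b)** The set $U_T$ contains $0$ and is open by Lemma 4(iii). Fix $p>\sigma$ and $n\in\mathbb N$. By continuous dependence,
$$\mathcal F_{p,n}=\big\{f_0\in U_T:\ \|f^\epsilon-f\|_{L^\infty_tL^2_x}\le n\epsilon^p\ \text{ for all }0<\epsilon<1/n\big\}$$
is closed in $U_T$. It suffices to show that it has empty interior. The union over $n$ and rational $p>\sigma$ is then meagre, which is the assertion.

Suppose the interior is nonempty. Then it contains a smooth $f_0$.

Since $I(m)=\infty$ forces $\liminf_{r\to\infty}m(r)/r=0$, there is a $z$ with $(\eta(z)-z)\cdot z\ne0$. So we can choose $g\in C_c^\infty(\mathbb R^2)$ with $N_\eta(g)\ne N_{\rm id}(g)$. For $j=0$ take $g(0)=z$ and $\nabla g(0)=\mathrm{Id}$. For $j=1$ take $\nabla g(0)=z$.

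Because $p>\sigma$, there is a $\lambda$ with
$$\frac1{1+j-s}<\lambda<\frac{p+2}{4+j}.$$
Put $\ell=\epsilon^\lambda$ and $\nu=\ell^3/\epsilon$. Both tend to $0$, since $\lambda>1/2$.

Add to $f_0$ the periodization of $\epsilon^{-1}\ell^jg(x/\ell)$. This perturbation has $H^s$ norm $O(\epsilon^{-1}\ell^{1+j-s})\to0$. So the new datum lies in $\mathcal F_{p,n}$ for small $\epsilon$. Let $\tilde f$ and $\tilde f^\epsilon$ be its KSE and calmed solutions.

Define $F(\tau,y)=\epsilon\ell^{-j}\tilde f(\ell^4\tau,\ell y)$, and define $F^\epsilon$ from $\tilde f^\epsilon$ in the same way. With $A_\ell=\Delta^2+\ell^2\Delta$,
$$F_\tau+A_\ell F=-\nu N_{\rm id}(F),\qquad F^\epsilon_\tau+A_\ell F^\epsilon=-\nu N_\eta(F^\epsilon).$$
Regard these as periodic functions on $\mathbb R^2$. For their common datum $F_0$, the functions $\nabla^jF_0$ and $\nabla F_0$ are uniformly bounded and converge pointwise to $\nabla^jg$ and $\nabla g$.

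Let $K^\ell_\tau$ be the kernel of $e^{-\tau A_\ell}$ on $\mathbb R^2$. The symbols $e^{-|\xi|^4+a|\xi|^2}$, $0\le a\le1$, form a continuous family of Schwartz functions. By scaling, for $i=0,1$ and $0<\tau\le1$,
$$\|\nabla^iK^\ell_\tau\|_{L^1}\le C\tau^{-i/4},\qquad\nabla^iK^\ell_\tau\to\nabla^iK^0_\tau\ \text{ in }L^1\text{ as }\ell\to0 .$$
For small $\nu$, a contraction argument for the Duhamel terms therefore shows that $F$ and $F^\epsilon$ differ from $e^{-\tau A_\ell}F_0$ by $O(\nu)$ in $L^\infty(0,1;W^{1,\infty})$. The solutions produced by this argument are the given ones, by uniqueness in Lemma 4.

Put $G=e^{-\tau\Delta^2}g$. Dominated convergence in Duhamel's formula gives, pointwise,
$$\frac{F^\epsilon-F}{\nu}\ \to\ W(\tau)=\int_0^\tau e^{-(\tau-\tau')\Delta^2}\big(N_{\rm id}(G)-N_\eta(G)\big)(\tau')\,d\tau' .$$
As $\tau\to0$, $W(\tau)/\tau\to N_{\rm id}(g)-N_\eta(g)\not\equiv0$. Fix $\tau_0\in(0,1]$ such that the continuous function $W(\tau_0)$ is not identically zero. Fatou's lemma and the scaling give, for small $\epsilon$,
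$$\|(\tilde f^\epsilon-\tilde f)(\ell^4\tau_0)\|_{L^2(\mathbb T^2)}\ge c\,\epsilon^{-1}\ell^{j+1}\nu=c\,\epsilon^{\lambda(4+j)-2}.$$
Since $\lambda(4+j)-2<p$, this exceeds $n\epsilon^p$ for small $\epsilon$. That contradicts membership in $\mathcal F_{p,n}$.

**(c)** By Theorem 2, $v^\epsilon=\epsilon^{-\alpha}(f^\epsilon-f)$ is bounded in $E^2_T$. Suppose $v^\epsilon\to0$ in $L^2_tL^2_x$ along a sequence $\epsilon\to0$. By interpolation, $v^\epsilon\to0$ in $L^2_tH^2_x$. Then (4.1) and (4.2) show that $\epsilon^{-\alpha}R^\epsilon\to0$ in distributions.

On the other hand, dominated convergence gives $\epsilon^{-\alpha}R^\epsilon\to N_Q(f)$ in $L^1((0,T)\times\mathbb T^2)$. So $N_Q(f)=0$ almost everywhere.

The map $Q$ is continuous with $|Q(z)|\le C|z|^{1+\alpha}$, and $f\in C([0,T];H^2)$. Hence $t\mapsto N_Q(f(t))$ is continuous in $L^1$. It follows that $N_Q(f_0)=0$, contrary to the hypothesis. ∎
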